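\documentclass[a4paper,oneside]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem*{seven}{Hindman's Seven Colour Theorem}

\title{Three colours for pairwise sums and products}
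\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $3$-colouring of the natural numbers in which no infinite set has all its pairwise sums and pairwise products of the same colour. Hindman's 1984 example has seven colours. Our third colour can be confined to the multiples of an arbitrarily high power of $3$. The only case left undecided is that of two colours, which is the one originally raised by Erd\H os. More generally, for all $k,l\ge2$, three colours suffice to separate the sums of $k$ terms of an infinite set from its products of $l$ terms.
\end{abstract}

\tableofcontents

\section{Introduction}

A recurring theme of arithmetic Ramsey theory is the extent to which additive and multiplicative structure can be found together. Taken separately, both are abundant. By Hindman's Theorem~\cite{Hin74}, whenever $\N$ is finitely coloured there is an infinite set whose finite sums all have one colour, and by passing to powers of $2$ one obtains the same for products. For finite configurations the two operations can be combined: J.~Moreira~\cite{Mor} proved that every finite colouring admits a monochromatic $\{x,x+y,xy\}$, and a proof for all sums and products of arbitrarily large finite sets has recently been announced~\cite{Ope}.

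Infinite configurations are another matter. For $X\subseteq\N$, let $\FS_k(X)$ be the set of sums of exactly $k$ distinct elements of $X$, and define $\FP_k(X)$ in the same way for products. P.~Erd\H os~\cite[p.~58]{Erd} asked whether, if $\N$ is split into two classes, one of them must contain all finite sums and products of some infinite set. As a weaker version, he asked the same about pairwise sums and products. N.~Hindman refuted the first statement in~\cite{Hin80}. For the second one he found a counterexample with more colours~\cite{Hin84}.

\begin{seven}
There is a $7$-colouring of $\N$ such that $\FS_2(X)\cup\FP_2(X)$ is not monochromatic for any infinite $X\subseteq\N$.
\end{seven}

Shorter proofs that some finite colouring has this property were given by Hindman, Ivan and Leader~\cite{HIL} and by Di~Nasso, Luperi~Baglini, Mamino, Mennuni and Ragosta~\cite{DLMMR}. To our knowledge, the number seven has never been lowered.

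Two recent results show how delicate the statement is. Zhang and Zhuge~\cite{ZZ} proved that every finite colouring admits infinite sets $A,B$ with $(A+B)\cup AB$ monochromatic, so it is essential that both terms come from the same set. And in Owings' problem, which asks for a monochromatic $X+X$ with $X$ infinite, the answer depends on the number of colours: it is negative for three~\cite{Hin79} and positive for two~\cite{Owings}.

Our main result replaces seven by three, and shows that the third colour is needed only on a set of arbitrarily small upper density.

\begin{alphthm}\label{thm:A}
For every $M\in\N$ there is a partition $\N=C_0\cup C_1\cup C_2$, with $C_1\subseteq 3^M\N$, such that no $C_i$ contains $\FS_2(X)\cup\FP_2(X)$ for an infinite $X\subseteq\N$.
\end{alphthm}

This settles the question of Erd\H os, in the negative, for every number of colours greater than two. We do not settle it for two colours (Problem~\ref{prob:two}), so the least number of colours in a counterexample is either two or three.

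The bound does not deteriorate for longer sums and products.

\begin{alphthm}\label{thm:B}
For all $k,l\ge2$ there is a $3$-colouring of $\N$ such that $\FS_k(X)\cup\FP_l(X)$ is not monochromatic for any infinite $X\subseteq\N$.
\end{alphthm}

Let us outline the proof of Theorem~\ref{thm:A}, writing $v$ for the $3$-adic valuation. In the main case, $X$ consists of multiples of $3$, and for $x<y$ in $X$ we have $v(x+y)=v(x)$ and $v(xy)=v(x)+v(y)$. The last nonzero ternary digit of $v$ tells these apart, unless $v(y)$ is divisible by a higher power of $3$ than $v(x)$.

The proofs in~\cite{HIL,DLMMR} deal with the corresponding difficulty by comparing the valuation with the position of the leading digit, at the cost of several further colours. We use instead a quantity which is unchanged when $y$ is replaced by $y+x$, and increases by $v(x)$ when $y$ is replaced by $xy$. On a long range of values of $y$, and modulo a large power of $3$, the function $\xi\log y$ does this approximately for a suitable real $\xi$. The idea of using Kronecker's Theorem to imitate an arithmetic function in this way, with $\xi$ changing from one range to the next, is due to Matom\"aki, Radziwi\l\l\ and Tao~\cite[Appendix~B]{MRT}, who applied it to Elliott's conjecture.

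Rounding $\xi\log y$, and changing $\xi$, both create discontinuities, and these would normally have to be paid for with additional colours. We avoid this by interpolating across them, and by placing them at different points for different values of $v(v(x))$.

Section~\ref{sec:digits} collects two elementary lemmas on valuations, and in Section~\ref{sec:size} we construct the quantity just described. In Section~\ref{sec:pairs} we define the colourings and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:longer}, and Section~\ref{sec:open} lists some open problems.

\section{Valuations and last digits}\label{sec:digits}

Throughout, $\N=\{1,2,\ldots\}$. For a prime $p$, let $\Z_{(p)}$ be the ring of rationals with denominator prime to $p$. If $u\in\Z_{(p)}$ is nonzero, $v_p(u)$ is its $p$-adic valuation, and its \emph{last digit} $d_p(u)\in\F_p^\times$ is the residue of $u/p^{v_p(u)}$ modulo $p$.

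\begin{defin}
Let $(u_n)$ be a sequence of nonzero elements of $\Z_{(p)}$, all with the same last digit. We call it \emph{flat} if $v_p(u_n)$ is constant, and \emph{steep} if $v_p(u_n)$ is strictly increasing.
\end{defin}

By the pigeonhole principle, every sequence of nonzero elements of $\Z_{(p)}$ has a flat or a steep subsequence. Both properties pass to subsequences.

\begin{lemma}\label{lem:flat}
Let $(u_n)$ be flat or steep, with last digit $\delta$. Let $u=u_{n_1}+\ldots+u_{n_r}$, where $n_1<\ldots<n_r$ and $p\nmid r$. Then $v_p(u)=v_p(u_{n_1})$. Moreover, $d_p(u)=r\delta$ in the flat case, and $d_p(u)=\delta$ in the steep case.
\end{lemma}

\begin{proof}
Divide $u$ by $p^{v_p(u_{n_1})}$ and reduce modulo $p$. The result is $r\delta$ or $\delta$ respectively, and neither is zero.
\end{proof}

We also need a version of this for the valuations themselves, with a modulus adapted to the number $l$ of factors in our products.

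\begin{notation}\label{not:q}
Let $l\ge2$. If $l+1$ has an odd prime factor, we let $q=m$ be one such. Otherwise $4\mid l+1$, and we let $q=2$ and $m=4$. In both cases $q$ is prime, $m>2$, $q\mid m\mid q^2$, and $l\equiv-1\pmod m$. For $w\in\N$ we put
\[
j(w)=v_q(w),\qquad e(w)=\bigl(w/q^{j(w)}\bmod m\bigr)\in(\Z/m\Z)^\times .
\]
Note that $w\equiv q^{j(w)}e(w)\pmod{q^{j(w)+1}}$. For $l=2$ we have $q=m=3$.
\end{notation}

\begin{lemma}\label{lem:types}
Every sequence in $\N$ has a subsequence $(w_n)$ on which $e(w_n)$ has a constant value $e$, and which is of one of the following types. Here $w=w_{n_1}+\ldots+w_{n_l}$ for arbitrary $n_1<\ldots<n_l$.
\begin{enumerate}
\item[(I)] The sequence $j(w_n)$ is constant, $j(w)=j(w_{n_1})$, and $e(w)=-e$.
\item[(II)] The sequence $j(w_n)$ is strictly increasing, $j(w)=j(w_{n_1})$, and $e(w)=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subsequence on which $e(w_n)$ is constant and $j(w_n)$ either is constant or increases by at least $2$ at each step. Divide $w$ by $q^{j(w_{n_1})}$ and reduce modulo $m$. In the first case we get $le=-e$. In the second case we get $e$, because $m\mid q^2$. Both are units modulo $m$, and the conclusion follows.
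\end{proof}

\begin{eg}
For $l=2$, the valuations $w_n=3^n$ of the numbers $x_n=3^{3^n}$ form a sequence of type (II). If $i<n$, then $v_3(x_i+x_n)$ and $v_3(x_ix_n)$ have the same $j$ and the same $e$.
\end{eg}

The difficulty in this example cannot be overcome by congruences alone, whatever the number of colours.

\begin{rem}
Suppose that a finite colouring $c$ is such that every $x$ has a modulus $Q(x)$ with $c(x+tQ(x))=c(x)$ for all $t\in\N$. Hindman's Theorem yields an increasing sequence $(x_n)$ of products of disjoint blocks of factorials whose finite products are monochromatic. Pass to a subsequence in which $Q(x_i)\mid x_n$ for $i<n$. Then every finite sum has the colour of its first term, so all finite sums and products have the same colour.
\end{rem}

\section{Reading a valuation from the size}\label{sec:size}

In this section $p$ and $q$ are fixed primes, possibly equal. For $j\ge0$, let $\mathcal G_j$ be the finite set of functions $g\colon\Z\to\{0,1,2\}$ having $q^{j+1}$ as a period. For $w\in\Z$ we write $g(\cdot+w)$ for the translate $N\mapsto g(N+w)$, which again belongs to $\mathcal G_j$. Our main technical result is the following.

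\begin{pr}\label{pr:Lambda}
There are functions $\Lambda_j\colon\mathcal G_j\times\N\to[0,2]$, for $j\ge0$, with the following properties.
\begin{enumerate}
\item\label{pt:add} For all $j\ge0$, $g\in\mathcal G_j$ and $b\in\N$, we have $\Lambda_j(g,y+b)-\Lambda_j(g,y)\to0$ as $y\to\infty$.
\item\label{pt:mult} For all $j\ge0$, $g\in\mathcal G_j$ and $a\in\N$, we have $\Lambda_j(g,ay)-\Lambda_j\bigl(g(\cdot+v_p(a)),y\bigr)\to0$ as $y\to\infty$.
\item\label{pt:sharp} Let $y\in\N$. For every $j\ge0$, with at most three exceptions, there is $N\in\Z$ such that $\Lambda_j(g,y)=g(N)$ for all $g\in\mathcal G_j$.
\end{enumerate}
\end{pr}

One may think of $\Lambda_j(g,y)$ as the average of $g$ over a blurred residue modulo $q^{j+1}$ attached to $y$. Point~\ref{pt:sharp} says that, for any given $y$, all but three of these residues are sharp.

\begin{fact}[Kronecker]
If $\theta_1,\ldots,\theta_r\in\R$ are linearly independent over $\mathbb Q$, then $\{(\xi\theta_1,\ldots,\xi\theta_r)\mid\xi\in\R\}$ is dense in $(\R/\Z)^r$.
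\end{fact}

\begin{lemma}\label{lem:xi}
For every $n\in\N$ there is $\xi_n\in\R$ such that, for all $a\in\{1,\ldots,n\}$,
\[
\dist\bigl(\xi_n\log a-v_p(a),\,q^n\Z\bigr)<1/n .
\]
\end{lemma}

\begin{proof}
The logarithms of the primes are linearly independent over $\mathbb Q$. By Kronecker's Theorem, rescaled by $q^n$, there is $\xi_n$ for which the distance above is less than $1/n^2$ whenever $a\le n$ is prime. Both $\log$ and $v_p$ turn products into sums, and each $a\le n$ has fewer than $n$ prime factors, counted with multiplicity.
\end{proof}

Fix such $\xi_n$, let $\xi_n=0$ for $n\le0$, and put $W_n(x)=\xi_n\log x$. We now decide which $n$ is to be used for numbers of a given size. Choose reals $0=T_0<T_1<\ldots$ such that $T_{i+1}-T_i\to\infty$ and
\begin{equation}\label{eq:T}
|\xi_n|\le\exp(T_i/2)\qquad\text{whenever } i\ge1\text{ and } n\le i+2 .
\end{equation}
Define an increasing, unbounded function $\tau\colon\N\to[0,\infty)$ by
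\[
\tau(x)=i+\frac{\log x-T_i}{T_{i+1}-T_i}\qquad\text{if }T_i\le\log x<T_{i+1}.
\]

\begin{lemma}\label{lem:W}
Fix $a,b\in\N$, and let $(x,w)$ stand either for $(y+b,0)$ or for $(ay,v_p(a))$. As $y\to\infty$, we have $\tau(x)-\tau(y)\to0$ and, uniformly in the integers $n$ with $|n-\tau(y)|\le2$,
\[
\dist\bigl(W_n(x)-W_n(y)-w,\,q^n\Z\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\log x-\log y$ is bounded and $T_{i+1}-T_i\to\infty$.

Let $y$ be large and $|n-\tau(y)|\le2$. By~\eqref{eq:T} with $i=\lfloor\tau(y)\rfloor$ we have $|\xi_n|\le\sqrt y$, hence
\[
|W_n(y+b)-W_n(y)|\le\sqrt y\,\log(1+b/y)\le b/\sqrt y .
\]
Also, $W_n(ay)-W_n(y)=\xi_n\log a$. Since $n\ge\tau(y)-2\to\infty$, Lemma~\ref{lem:xi} gives the conclusion in this case.
\end{proof}

It remains to round $\tau$ and $W_n$ to integers in a continuous way. For $j\ge0$ let
\[
I_j=\Bigl(\frac1{j+2},\frac1{j+1}\Bigr).
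\]
These open intervals are pairwise disjoint. Let $\rho_j\colon\R\to[0,1]$ be the continuous function that is $0$ up to $\frac1{j+2}$, rises linearly to $1$ on $I_j$, stays equal to $1$ up to $1+\frac1{j+2}$, falls linearly to $0$ on $1+I_j$, and is $0$ afterwards. The following are immediate from the definition.
\begin{enumerate}
\item[(a)] The function $\rho_j$ vanishes outside $(0,2)$, and $\sum_{n\in\Z}\rho_j(t-n)=1$ for all $t\in\R$.
\item[(b)] If the fractional part of $t$ is not in $I_j$, then the sum in (a) has only one nonzero term, and its index is $\lfloor t\rfloor$ or $\lfloor t\rfloor-1$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pr:Lambda}]
For $g\in\mathcal G_j$, define
\[
\tilde g(t)=\sum_{N\in\Z}\rho_j(t-N)\,g(N),\qquad
\Lambda_j(g,x)=\sum_{n\in\Z}\rho_j(\tau(x)-n)\,\tilde g\bigl(W_n(x)\bigr).
\]
By (a), both take values in $[0,2]$. The function $\tilde g$ is continuous and has period $q^{j+1}$, so it is uniformly continuous. For $w\in\Z$, the function associated in this way with $g(\cdot+w)$ is $t\mapsto\tilde g(t+w)$.

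We prove points~\ref{pt:add} and~\ref{pt:mult} together. Let $(x,w)$ be as in Lemma~\ref{lem:W}. Then $\Lambda_j(g,x)-\Lambda_j(g(\cdot+w),y)$ equals
\[
\sum_{n\in\Z}\Bigl(\rho_j(\tau(x)-n)\,\tilde g\bigl(W_n(x)\bigr)-\rho_j(\tau(y)-n)\,\tilde g\bigl(W_n(y)+w\bigr)\Bigr).
\]
For large $y$ we have $\tau(y)\le\tau(x)\le\tau(y)+1$. By (a), only the at most five indices with $|n-\tau(y)|\le2$ then contribute. For large $y$ these satisfy $n\ge j+1$, so $q^n$ is a period of $\tilde g$. By Lemma~\ref{lem:W} and the uniform continuity of $\rho_j$ and $\tilde g$, the corresponding terms tend to $0$ uniformly.

For point~\ref{pt:sharp}, let $i=\lfloor\tau(y)\rfloor$ and consider the fractional parts of the three numbers
\[
\tau(y),\qquad W_i(y),\qquad W_{i-1}(y).
\]
These do not depend on $j$, and each lies in at most one $I_j$. Suppose that $I_j$ contains none of them. By (b), there is $n\in\{i,i-1\}$ with $\Lambda_j(g,y)=\tilde g(W_n(y))$ for all $g$. By (b) again, there is $N\in\Z$ with $\tilde g(W_n(y))=g(N)$ for all $g$.
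\end{proof}

\section{Pairwise sums and products}\label{sec:pairs}

We colour the multiples of a prime $p$ and the remaining numbers separately, using the same three colours. The two propositions below are stated for arbitrary $k,l\ge2$, as this requires no extra work. The reader interested only in Theorem~\ref{thm:A} may take $k=l=2$ and $p=q=m=3$.

\begin{pr}\label{pr:mult}
Let $p\nmid k$ be prime, let $q$ be as in Notation~\ref{not:q}, and let $J\ge0$. There is a colouring $c\colon p\N\to\Z/3\Z$ such that
\begin{enumerate}
\item if $c(x)=1$ then $q^J\mid v_p(x)$; and
\item for every infinite $X\subseteq p\N$ there are $s\in\FS_k(X)$ and $\pi\in\FP_l(X)$ with $c(s)\ne c(\pi)$.
\end{enumerate}
\end{pr}

\begin{proof}
As $m>2$, no unit modulo $m$ equals its opposite. Hence there is a function $\varepsilon\colon(\Z/m\Z)^\times\to\{1,-1\}$ with $\varepsilon(-e)=-\varepsilon(e)$ for all $e$.

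For $j\ge0$ and $e\in(\Z/m\Z)^\times$, consider the graph on $\Z/q^{j+1}\Z$ that joins $N$ to $N\pm q^je$. It has no loops and its degrees are at most $2$, so it has a proper $3$-colouring. It is also the same graph for $e$ and for $-e$. We may therefore choose functions $g_{j,e}\in\mathcal G_j$ such that
\begin{equation}\label{eq:g}
g_{j,e}=g_{j,-e}\qquad\text{and}\qquad g_{j,e}(N-q^je)\ne g_{j,e}(N)\quad\text{for all }N\in\Z .
\end{equation}
(If $q=3$, one can take for $g_{j,e}(N)$ the ternary digit $\lfloor N/3^j\rfloor\bmod3$.)

Given $x\in p\N$, write $w=v_p(x)$, $j=j(w)$ and $e=e(w)$. Define
\[
\Phi(x)=\begin{cases}\Lambda_j\bigl(g_{j,e}(\cdot-w),x\bigr)&\text{if }j\ge J,\\ 0&\text{if }j<J,\end{cases}
\qquad
c(x)=\Bigl\lfloor\Phi(x)+\tfrac34\,\varepsilon(e)\Bigr\rfloor\bmod3 .
\]
If $j<J$, the integer part is $0$ or $-1$. This proves the first point.

Now let $X\subseteq p\N$ be infinite. Choose $x_1<x_2<\ldots$ in $X$ such that $(x_n)$ is flat or steep, and such that the sequence $w_n=v_p(x_n)$ is of type (I) or (II) in Lemma~\ref{lem:types}. Let $e$ be the common value of the $e(w_n)$, and write $j_n=j(w_n)$. For $i\in\N$ and $n>i+k+l$, put
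\begin{align*}
b_i&=x_i+\ldots+x_{i+k-2}, & s_{i,n}&=b_i+x_n\in\FS_k(X),\\
a_i&=x_i\cdots x_{i+l-2}, & \pi_{i,n}&=a_ix_n\in\FP_l(X).
\end{align*}
By Lemma~\ref{lem:flat} we have $v_p(s_{i,n})=w_i$, while
\[
v_p(\pi_{i,n})=v_p(a_i)+w_n=w_i+\ldots+w_{i+l-2}+w_n .
\]
By Lemma~\ref{lem:types}, $j(v_p(\pi_{i,n}))=j_i$, and $e(v_p(\pi_{i,n}))$ is $-e$ for type (I) and $e$ for type (II).

Fix $i$ with $j_i\ge J$. By the above and~\eqref{eq:g}, the same function $g_i=g_{j_i,e}$ occurs in the definitions of $\Phi(s_{i,n})$ and of $\Phi(\pi_{i,n})$. As $n\to\infty$, points~\ref{pt:add} and~\ref{pt:mult} of Proposition~\ref{pr:Lambda} give
\begin{equation}\label{eq:key}
\begin{aligned}
\Phi(s_{i,n})&=\Lambda_{j_i}\bigl(g_i(\cdot-w_i),x_n\bigr)+o(1),\\
\Phi(\pi_{i,n})&=\Lambda_{j_i}\bigl(g_i(\cdot-w_n),x_n\bigr)+o(1).
\end{aligned}
\end{equation}
For the second line, point~\ref{pt:mult} is applied to $g_i(\cdot-v_p(a_i)-w_n)$. This function depends on $n$, but it ranges over the finite set $\mathcal G_{j_i}$, so the convergence is uniform.

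\paragraph{Type (I).}
Take $i=1$. All $w_n$ are congruent modulo $q^{j_1+1}$, so $g_1(\cdot-w_1)=g_1(\cdot-w_n)$. If $j_1\ge J$, then~\eqref{eq:key} gives $\Phi(s_{1,n})-\Phi(\pi_{1,n})\to0$. If $j_1<J$, this difference is $0$. Hence, for large $n$, the real numbers
\[
\Phi(s_{1,n})+\tfrac34\,\varepsilon(e)\qquad\text{and}\qquad\Phi(\pi_{1,n})+\tfrac34\,\varepsilon(-e)
\]
are at distance strictly between $1$ and $2$. Their integer parts differ by $1$ or $2$, so $c(s_{1,n})\ne c(\pi_{1,n})$.

\paragraph{Type (II).}
The four indices $i=J+1,\ldots,J+4$ have distinct values of $j_i$, all at least $J$. Fix $n$ so large that, for each of these $i$, both error terms in~\eqref{eq:key} are less than $1/4$ in absolute value. By point~\ref{pt:sharp} of Proposition~\ref{pr:Lambda} with $y=x_n$, there are one such $i$ and an integer $N$ with $\Lambda_{j_i}(g,x_n)=g(N)$ for all $g\in\mathcal G_{j_i}$.

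Modulo $q^{j_i+1}$ we have $w_i\equiv q^{j_i}e$, and also $w_n\equiv0$ because $j_n>j_i$. Therefore
\[
\bigl|\Phi(s_{i,n})-g_i(N-q^{j_i}e)\bigr|<\tfrac14,\qquad
\bigl|\Phi(\pi_{i,n})-g_i(N)\bigr|<\tfrac14 .
\]
If a real number is at distance less than $1/4$ from an integer $r$, then adding $\frac34\varepsilon(e)$ to it and taking the integer part gives $r$ when $\varepsilon(e)=1$, and $r-1$ when $\varepsilon(e)=-1$. The sign $\varepsilon(e)$ is the same for $s_{i,n}$ and $\pi_{i,n}$, so
\[
c(s_{i,n})-c(\pi_{i,n})\equiv g_i(N-q^{j_i}e)-g_i(N)\pmod3 .
\]
This is nonzero by~\eqref{eq:g}, since $g_i$ takes values in $\{0,1,2\}$.
\end{proof}

We turn to the numbers prime to $p$. When $k=l=2$, the main point is that for $x,y$ that are $p$-adically close to $2$, with $x-2$ and $y-2$ having the same last digit, the last digit of $xy-4$ is twice that of $x+y-4$. This is the device used at the end of the proof of~\cite[Theorem~4.1]{DLMMR}. The following form of it covers all residue classes at once.

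\begin{pr}\label{pr:units}
Let $p\nmid kl(l-1)$ be prime, and let $h$ be a colouring of $\F_p^\times$ such that
\begin{equation}\label{eq:h}
h(k\delta)\ne h(\delta)\quad\text{and}\quad h(l\delta)\ne h(\delta)\qquad\text{for all }\delta\in\F_p^\times .
\end{equation}
There is a colouring $c$ of $\N\setminus p\N$, using only the colours of $h$, such that for every infinite $X\subseteq\N\setminus p\N$ there are $s\in\FS_k(X)$ and $\pi\in\FP_l(X)$, both prime to $p$, with $c(s)\ne c(\pi)$.
\end{pr}

\begin{proof}
Consider the polynomial
\[
F(t)=\bigl(t^{l-1}/k\bigr)^{p-1}-1\in\Z_{(p)}[t].
\]
It has only one positive root. If $t$ is a unit of $\Z_{(p)}$, then $p\mid F(t)$ by Fermat's Little Theorem, and $F'(t)$ is a unit because $p\nmid l-1$. For $x\in\N\setminus p\N$, define
\[
c(x)=h\bigl(d_p(F(x/k))\bigr),
\]
with the convention that $c(x)=h(1)$ if $F(x/k)=0$.

Given $X$, choose $x_1<x_2<\ldots$ in $X$, all congruent modulo $p$, such that the numbers $u_n=F(x_n)$ are nonzero and form a flat or steep sequence. Let $\delta$ be their last digit and let $\nu=v_p(u_1)\ge1$, so that $p^\nu$ divides every $u_n$. Put $s=x_1+\ldots+x_k$ and $\pi=x_1\cdots x_l$. Both are prime to $p$, since $s\equiv kx_1\pmod p$.

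For the product, $1+F(\pi/k)=(\pi^{l-1}/k^l)^{p-1}=\prod_{i\le l}(1+u_i)$. Hence
\begin{equation}\label{eq:prod}
F(\pi/k)\equiv u_1+\ldots+u_l\pmod{p^{2\nu}} .
\end{equation}
For the sum, write $F(x_1+t)=u_1+\lambda t+t^2R(t)$, where $\lambda=F'(x_1)$ is a unit and $R\in\Z_{(p)}[t]$. Let $t_i=x_i-x_1$. Then $u_i-u_1=t_i(\lambda+t_iR(t_i))$, and the second factor is a unit because $p\mid t_i$. It follows that $p^\nu\mid t_i$, and so $u_i\equiv u_1+\lambda t_i\pmod{p^{2\nu}}$. Since $s/k=x_1+(t_1+\ldots+t_k)/k$, we obtain
\begin{equation}\label{eq:sum}
F(s/k)\equiv u_1+\lambda\,\frac{t_1+\ldots+t_k}{k}\equiv\frac{u_1+\ldots+u_k}{k}\pmod{p^{2\nu}} .
\end{equation}

By Lemma~\ref{lem:flat}, the right hand sides of~\eqref{eq:prod} and~\eqref{eq:sum} have valuation $\nu<2\nu$. Thus the left hand sides are nonzero and have the same last digits as the right hand sides. By the same lemma,
\[
\bigl(d_p(F(s/k)),\,d_p(F(\pi/k))\bigr)=
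\begin{cases}(\delta,\ l\delta)&\text{if $(u_n)$ is flat},\\ (\delta/k,\ \delta)&\text{if $(u_n)$ is steep}.\end{cases}
\]
In both cases~\eqref{eq:h} gives $c(s)\ne c(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $k=l=2$ and $p=3$, so that $q=3$, and choose $J$ with $3^J\ge M$. Colour $3\N$ as in Proposition~\ref{pr:mult}. Colour $\N\setminus3\N$ as in Proposition~\ref{pr:units}, where $h\colon\F_3^\times\to\Z/3\Z$ is given by $h(1)=0$ and $h(2)=2$. This $h$ satisfies~\eqref{eq:h}.

Let $C_i$ be the set of numbers of colour $i$. If $x\in C_1$, then $v_3(x)$ is a positive multiple of $3^J$, so $3^M\mid x$. Every infinite $X\subseteq\N$ has an infinite subset contained in $3\N$ or in $\N\setminus3\N$. By the corresponding proposition, some element of $\FS_2(X)$ and some element of $\FP_2(X)$ have different colours.
\end{proof}

\section{Longer sums and products}\label{sec:longer}

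To prove Theorem~\ref{thm:B}, we only need a prime for which~\eqref{eq:h} can be satisfied with three colours. We use the standard method of colouring a Cayley graph by means of a character, together with the following classical result~\cite{Bang}.

\begin{fact}[Bang]\label{fact:bang}
For all integers $b\ge2$ and $t\ge7$, there is a prime modulo which $b$ has multiplicative order exactly $t$.
\end{fact}

\begin{lemma}\label{lem:prime}
For all $k,l\ge2$ there are a prime $p\nmid kl(l-1)$ and a colouring $h\colon\F_p^\times\to\Z/3\Z$ satisfying~\eqref{eq:h}.
\end{lemma}

\begin{proof}
It is enough to find a prime $p>kl(l-1)$ and a homomorphism $\chi\colon\F_p^\times\to\R/\Z$ with $\chi(k),\chi(l)\in[\frac13,\frac23]$. Indeed, we can then colour $\delta$ according to which of the arcs $[0,\frac13)$, $[\frac13,\frac23)$, $[\frac23,1)$ contains $\chi(\delta)$. Two points of the same arc are at distance less than $\frac13$, so~\eqref{eq:h} holds.

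Suppose first that $k$ and $l$ are multiplicatively independent. For $p\nmid kl$, choose $\chi$ uniformly at random and let $\mu_p$ be the distribution of $(\chi(k),\chi(l))$ on $(\R/\Z)^2$. By orthogonality of characters, the Fourier coefficient of $\mu_p$ at $(\alpha,\beta)\in\Z^2$ is $1$ if $k^\alpha l^\beta\equiv1\pmod p$, and $0$ otherwise. For each $(\alpha,\beta)\ne(0,0)$, it therefore vanishes for all large $p$. By Weyl's criterion, $\mu_p$ converges weakly to Haar measure. In particular, for large $p$ it gives positive mass to the open square $(\frac13,\frac23)^2$.

Otherwise, $k=b^\alpha$ and $l=b^\beta$ for some integer $b\ge2$ and coprime $\alpha,\beta\in\N$. Let $r=\alpha+\beta\ge2$. Since $\alpha$ is invertible modulo $r$, there is $\theta\in\frac1r\Z/\Z$ with $\alpha\theta=\lfloor r/2\rfloor/r$. This lies in $[\frac13,\frac12]$, so $\beta\theta=-\alpha\theta$ lies in $[\frac12,\frac23]$. Let $t\ge\max\{7,kl(l-1)\}$ be a multiple of $r$. By Fact~\ref{fact:bang}, $b$ has order $t$ modulo some prime $p$, and necessarily $p>t$. As $t\theta=0$, the assignment $b\mapsto\theta$ defines a character of the subgroup generated by $b$. Any extension $\chi$ of it to $\F_p^\times$ is as required.
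\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $p$ and $h$ from Lemma~\ref{lem:prime}. Colour $p\N$ as in Proposition~\ref{pr:mult}, with $J=0$, and colour $\N\setminus p\N$ as in Proposition~\ref{pr:units}. Every infinite $X\subseteq\N$ has an infinite subset contained in one of these two sets, and the corresponding proposition shows that $\FS_k(X)\cup\FP_l(X)$ is not monochromatic.
\end{proof}

\section{Open problems}\label{sec:open}

What remains of the question of Erd\H os is its original case.

\begin{problem}\label{prob:two}
Does every $2$-colouring of $\N$ admit an infinite $X$ such that $\FS_2(X)\cup\FP_2(X)$ is monochromatic?
\end{problem}

We expect the answer to be positive, as it is for Owings' problem, but we have no proof. A positive answer would show that Theorem~\ref{thm:A} is optimal. In our construction the third colour serves two purposes. It is needed in~\eqref{eq:g}, where for $q=3$ the graph is a union of triangles. It also leaves the room that lets the argument for type (I) work at every value of $\Phi$, including the interpolated ones.

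The class $C_1$ in Theorem~\ref{thm:A} has upper density at most $3^{-M}$. This suggests an intermediate question.

\begin{problem}
Is there a $3$-colouring of $\N$, one of whose classes has density zero, such that $\FS_2(X)\cup\FP_2(X)$ is not monochromatic for any infinite $X$?
\end{problem}

Finally, the least number of colours in Theorem~\ref{thm:B} may depend on the lengths of the sums and products.

\begin{problem}
For which $k,l\ge2$, if any, does Theorem~\ref{thm:B} hold with two colours?
\end{problem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Bang} A.~S. Bang, \emph{Taltheoretiske Unders\o gelser}, Tidsskrift for Mathematik (5) \textbf{4} (1886), 70--80 and 130--137.

\bibitem{DLMMR} M.~Di~Nasso, L.~Luperi~Baglini, M.~Mamino, R.~Mennuni and M.~Ragosta, \emph{Ramsey's witnesses}, arXiv preprint, 2025.

\bibitem{Erd} P.~Erd\H os, \emph{Problems and results on combinatorial number theory III}, in: Number Theory Day (New York, 1976), Lecture Notes in Math. \textbf{626}, Springer, 1977, 43--72.

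\bibitem{Hin74} N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{Hin79} N.~Hindman, \emph{Partitions and sums of integers with repetition}, J. Combin. Theory Ser. A \textbf{27} (1979), 19--32.

\bibitem{Hin80} N.~Hindman, \emph{Partitions and sums and products---two counterexamples}, J. Combin. Theory Ser. A \textbf{29} (1980), 113--120.

\bibitem{Hin84} N.~Hindman, \emph{Partitions and pairwise sums and products}, J. Combin. Theory Ser. A \textbf{37} (1984), 46--60.

\bibitem{HIL} N.~Hindman, M.-R. Ivan and I.~Leader, \emph{Some new results on monochromatic sums and products in the rationals}, New York J. Math. \textbf{29} (2023), 301--322.

\bibitem{Owings} W.~Huang, Z.~Lian, S.~Shao, R.~Xiao, L.~Xu and S.~Zhang, \emph{An affirmative answer to Owings's sumset question}, arXiv:2607.17333, 2026.

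\bibitem{MRT} K.~Matom\"aki, M.~Radziwi\l\l\ and T.~Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory \textbf{9} (2015), 2167--2196.

\bibitem{Mor} J.~Moreira, \emph{Monochromatic sums and products in $\N$}, Ann. of Math. (2) \textbf{185} (2017), 1069--1090.

\bibitem{Ope} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, 2026.

\bibitem{ZZ} H.~Zhang and Y.~Zhuge, \emph{Infinite sets with monochromatic sums and products}, arXiv:2612.32334, 2026.

\end{thebibliography}
}

\end{document}
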